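\documentclass[11pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,mathrsfs,enumerate}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\G}{\mathscr{G}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\om}{\omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\si}{\sigma}
\newcommand{\set}[1]{\left\{#1\right\}}
\DeclareMathOperator{\supp}{supp}

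\title{Mahler's problem for almost every central Cantor set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K_\la$, $0<\la<1/2$, be the attractor of $\{\la x,\la x+1-\la\}$, and let $s(\la)$ be its dimension. We prove that for Lebesgue almost every $\la$ the points of $K_\la$ with irrationality exponent at least $v$ form a set of Hausdorff dimension $s(\la)+2/v-1$ for all $2\le v<2/(1-s(\la))$, and that there are no such points when $v>2/(1-s(\la))$. This comes from a theorem on an arbitrary Borel set $E$: the parameters for which $K_\la$ meets $E$ form a set of the largest possible dimension, which has positive measure above the threshold $\dim_HE+s(\la)=1$. The method also gives $\dim_H(E+f(K_\la))=\min\{1,\dim_HE+s(\la)\}$ for every $\la$, every nonempty Borel set $E$ and every $C^2$ function $f$ with $f''\neq0$.
\end{abstract}

\keywords{Hausdorff dimension, self-similar set, intersection, irrationality exponent, absolute continuity.}
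\subjclass[2020]{Primary: 28A80, 11J83; Secondary: 28A78}

\maketitle

\section{Introduction}

For $\la\in(0,1/2)$ consider the \emph{central Cantor set}
\[
K_\la=\set{(1-\la)\sum_{i=1}^\infty\om_i\la^{i-1}:\ \om_i\in\{0,1\}},\qquad s(\la):=\dim_HK_\la=\frac{\log2}{-\log\la}.
\]
Jiang, Kong, Li and Wang \cite{JKLW} asked how likely it is that $K_\la$ contains a given point $y\in(0,1/2)$. They showed that these parameters, together with $1/2$, form a Lebesgue null Cantor set whose local dimension at $\la$ is $s(\la)$. They deduced that almost every $K_\la$ contains no rational number besides $0$ and $1$. To find out which numbers a typical $K_\la$ does contain, one has to replace the point by a set. For $E\subset(0,1)$ put
\[
\La(E):=\set{\la\in(0,1/2):K_\la\cap E\neq\emptyset}.
\]
On an interval $I$ of parameters only the part $E_I:=E\cap\bigcup_{\la\in I}K_\la$ of $E$ matters. Our first result says that the size of $\La(E)\cap I$ is governed by the dimension of this part alone.

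\begin{theorem}\label{main:hitting}
Let $E\subset(0,1)$ be a Borel set and let $I=(a,b)$ with $0<a<b\le1/2$. Suppose that $E_I\ne\emptyset$, and write $d=\dim_HE_I$.
\begin{enumerate}[{\rm(i)}]
\item We have $\min\{1,d+s(a)\}\le\dim_H(\La(E)\cap I)\le\min\{1,d+s(b)\}$.
\item If $d+s(a)>1$, then $\La(E)\cap I$ has positive Lebesgue measure.
\item If $0<\alpha<d+s(a)-1$, then $\dim_H(E\cap K_\la)\ge\alpha$ for all $\la$ in a subset of $I$ of positive Lebesgue measure.
\end{enumerate}
\end{theorem}

For a single point, (i) is the local dimension formula of \cite{JKLW}. By \cite[Theorem 1.1]{JKLW} we have $E_{(a,1/2)}=E\setminus\{1/2\}$ for every $a$. Hence \emph{$\La(E)$ is a Lebesgue null set if and only if $\dim_HE=0$}.

Many sets of arithmetic origin are invariant under a dense group of translations. For them we can determine the intersection with almost every $K_\la$.

\begin{theorem}\label{main:invariant}
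Let $E\subset\R$ be a Borel set with $E+\Gamma=E$ for some dense subgroup $\Gamma$ of $\R$. Then for Lebesgue almost every $\la\in(0,1/2)$,
\[
\dim_H(E\cap K_\la)=\dim_HE+s(\la)-1\quad\text{if }\ \dim_HE+s(\la)>1,
\]
and $E\cap K_\la\subset\{0,1\}$ otherwise.
\end{theorem}

Formulas of this kind are classical when a set is moved by a random similarity, which has two parameters on the line (cf.~\cite[Chapter 13]{Mattila}). With one parameter they can fail. For example, fix $\la\in(1/4,1/3)$. Then $K_\la-K_\la$ is a null set, so almost every translate of $K_\la$ misses $E=K_\la+\Q$, although $\dim_HE+s(\la)>1$.

Mahler \cite{Mahler} asked how closely the irrational points of the Cantor set can be approximated by rationals. For $v\ge2$ let $M(v)$ be the set of irrational numbers with irrationality exponent at least $v$. By the Jarn\'ik--Besicovitch theorem, $\dim_HM(v)=2/v$ (cf.~\cite[Chapter 5]{Bugeaud}). Bugeaud and Durand \cite{BD} conjectured that
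\[
\dim_H(M(v)\cap K_{1/3})=\max\set{s(1/3)+\frac2v-1,\ \frac{s(1/3)}v}.
\]
The second term comes from the rationals inside the Cantor set, so it should be absent for a typical $\la$. B\'enard, He and Zhang \cite{BHZ} proved Khintchine's theorem for self-similar measures. Dimension results in the direction of the conjecture are due to Yu \cite{Yu}, Chen \cite{Chen}, and He and Liao \cite{HL1,HL2}. To our knowledge, the sharp ones all require $v$ to be close to $2$. We obtain the whole range for almost every $\la$.

\begin{theorem}\label{main:Mahler}
For Lebesgue almost every $\la\in(0,1/2)$ we have
\[
\dim_H(M(v)\cap K_\la)=s(\la)+\frac2v-1\qquad\text{for all }\ 2\le v<\frac2{1-s(\la)},
\]
and $M(v)\cap K_\la=\emptyset$ for all $v>2/(1-s(\la))$. In particular, the supremum of the irrationality exponents of the irrational points of $K_\la$ equals $2/(1-s(\la))$.
\end{theorem}

\begin{proof}
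Note that $M(v)+\Q=M(v)$. Apply Theorem \ref{main:invariant} for each rational $v\ge2$. The other values follow because $M(v)$ decreases with $v$.
\end{proof}

The method also has a consequence for every single $\la$.

\begin{theorem}\label{main:sum}
Let $\la\in(0,1/2)$, and let $f\in C^2([0,1])$ have nowhere vanishing second derivative. Then for every nonempty Borel set $E\subset\R$,
\[
\dim_H(E+f(K_\la))=\min\{1,\dim_HE+s(\la)\}.
\]
\end{theorem}

Such equalities are known for many pairs of dynamically defined sets \cite{HS}. For an arbitrary $E$, the Fourier decay in \cite{MS} gives some increase of dimension, but not the sharp one. The difficulty, in all four theorems, is that $E$ may look like an interval on some scales and like a point on others, as $M(v)$ does. The entropy in excess on the coarse scales must then be carried to the fine scales without loss.

We do this by a commutator argument. Changing the $L$th digit of a coding moves the corresponding parameter, and the size of the move depends on the $m$th digit at an order close to $\la^{L+m}$. Suppose that both values of the $m$th digit occur near some parameter. For most $m$ and $L$ the two resulting measures have the same local shape, both before and after the change. The change slides one of them along the other, so that shape must be flat.

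This idea is modelled on the high entropy method of Einsiedler and Katok \cite{EK}, and the use of typical scales follows Hochman \cite{Hochman}. To pass from dimension to measure we adapt Shmerkin's combination of full dimension with Fourier decay \cite{Shmerkin}. Related scale-by-scale $L^1$ estimates appear in \cite{ARW,JS}.

The paper is arranged as follows. Section \ref{sec:flat} contains the commutator argument. In Section \ref{sec:dim} we prove Theorem \ref{main:hitting}(i) and Theorem \ref{main:sum}, and in Section \ref{sec:measure} we prove Theorem \ref{main:hitting}(ii). Section \ref{sec:intersection} completes the proofs of Theorems \ref{main:hitting} and \ref{main:invariant}. We end with some examples.

\section{A flatness estimate}\label{sec:flat}

In this section we prove Proposition \ref{prop:flat}, on which all our lower bounds rest.

First we fix notation. For a word $\mathbf w$ let $[\mathbf w]\subset\{0,1\}^\N$ be its cylinder, and let $\om^L$ be the sequence $\om$ with its $L$th digit changed. Let $P_r(x)=r/(\pi(r^2+x^2))$ be the Poisson kernel, and write $\si_r=\si*P_r$ for a finite measure $\si$. We have $P_r*P_{r'}=P_{r+r'}$ and $P_r\le2P_{2r}$. Direct computation gives
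\begin{gather}
r|P_r'|\le P_r,\qquad |P_r^{(i)}(x)|\ll(r+|x|)^{-i}P_r(x)\quad(i=1,2,3),\label{eq:P-derivatives}\\
\si_r(x+hr)\le2(1+h^2)\si_r(x),\qquad \si([x-r,x+r])\le2\pi r\,\si_r(x).\label{eq:Harnack}
\end{gather}

Fix $\la_0\in(0,1/2)$, $\ep\in(0,1/100)$ and $A\ge1$. Let $I_0\subset(0,1/2)$ be a compact interval with $\la_0$ in its interior, so short that
\begin{equation}\label{eq:I0}
\left|\frac{\log\la}{\log\la_0}-1\right|\le\frac\ep{100}\qquad\text{for all }\la\in I_0.
\end{equation}
In this section the implied constants depend only on these data, and $n$ is large in terms of them. Put
\[
\KK_n:=\set{k\in\N:\ \la_0^{(1+\ep/2)n}\le2^{-k}\le\la_0^{(1-\ep/2)n}}.
\]

Let $(X,\om)$ be a random element of $\R\times\{0,1\}^\N$. We call it a \emph{shear of order $n$} if there are $\la\in I_0$, $\kappa\in[1,n]$ and maps $\Phi_{L,\xi}:\R\to\R$ with the following properties. Here $\ep n<L\le n$, the sequence $\xi$ runs over the support of the law of $\om$, and $\Phi_{L,\xi}(x)$ is Borel in $(\xi,x)$.
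\begin{enumerate}
\item[(S1)] The pair $(\Phi_{L,\om}(X),\om^L)$ has the same law as $(X,\om)$.
\item[(S2)] The function $\Phi_{L,\xi}(x)-x$ is Lipschitz with constant $1/n$.
\item[(S3)] Let $\ep n<m\le n$. If $\xi,\xi'$ agree in the first $m-1$ digits and in the $L$th digit, then $|\Phi_{L,\xi}-\Phi_{L,\xi'}|\le A\kappa\la^{L+m}$ on $\R$. If moreover $\xi_m\neq\xi'_m$, then $|\Phi_{L,\xi}-\Phi_{L,\xi'}|\ge A^{-1}\kappa\la^{L+m}$ on $\R$.
\end{enumerate}
We call $(X,\om)$ \emph{admissible of order $n$} if the probability space has a partition into at most $n^3$ events, conditionally on each of which it is a shear of order $n$. Write $p_k(x)=\EE\,P_{2^{-k}}(x-X)$.

\begin{proposition}\label{prop:flat}
Let $(X,\om)$ be admissible of order $n$, and let $t\in[0,1]$. Suppose that
\begin{equation}\label{eq:Frostman-word}
\PP(|X-x|\le r,\ \om\in[\mathbf w])\le A\,2^{-(1-\ep)n}r^t
\end{equation}
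for all $x\in\R$, $r>0$ and all words $\mathbf w$ of length $n$. Put
\[
\theta:=t+s(\la_0)-1-21\ep,\qquad D_k:=\one_{\{p_k(X)\ge2^{-\theta k}\}}\log^+\frac{p_k(X)}{p_{k-1}(X)}.
\]
Then $\sum_{k\in\KK_n}\EE D_k\ll n^{38/39}$.
\end{proposition}

\subsection{Martingales associated with a shear}
In this subsection and the next, $(X,\om)$ is a shear of order $n$. Let $N_1,N_2,\ldots$ be independent variables with density $P_1$, independent of $(X,\om)$. Define
\[
Y_k:=X+\sum_{i>k}2^{-i}N_i,\qquad \G_{k,m}:=\si(Y_0,\ldots,Y_k,\om_1,\ldots,\om_{m-1}).
\]
The series converges almost surely, $Y_k$ has density $p_k$, and $\G_{k,m}$ increases in both indices. The variables $N_1,\ldots,N_k$ are independent of $(\om,Y_k,Y_{k+1})$. So $Y_0,\ldots,Y_{k-1}$ may be ignored when a function of this triple is conditioned on $\G_{k,m}$.

Take $k\in\KK_n$ and write $r=2^{-k}$. For a set $B$ of sequences with $\PP(\om\in B)>0$ put
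\[
p_B(x):=\EE\big[\one_B(\om)P_r(x-X)\big],\qquad \psi_B:=r\,p_B'/p_B.
\]
By \eqref{eq:P-derivatives} we have $|\psi_B|\le1$ and $r|\psi_B'|+r^2|\psi_B''|\ll1$. Let $Z:=r(P_{r/2}'/P_{r/2})(Y_k-Y_{k+1})$, so that $|Z|\le2$. Differentiating $P_r=P_{r/2}*P_{r/2}$ we obtain
\begin{equation}\label{eq:score}
\psi_B(x)=\EE[Z\mid Y_k=x,\ \om\in B].
\end{equation}
Suppressing $k$ from the notation, we define
\[
S_m:=\EE[Z\mid\G_{k,m}],\qquad q_m:=\EE[\om_m\mid\G_{k,m}],\qquad V_m:=q_m(1-q_m).
\]
Then $(S_m)$ is a martingale, and $|S_m|\le1$ by \eqref{eq:score}.

Let $\ell:=\lceil\log_2n\rceil$ and $\mathcal M:=\Z\cap[2\ep n,(1-3\ep)n]$. Let $j(k)$ be the least integer $j$ with $\kappa\la^j\le n^{-1/4}2^{-k}$. By \eqref{eq:I0} we have $|j(k)-n|\le\ep n$ for $k\in\KK_n$. To each pair $(k,m)\in\KK_n\times\mathcal M$ we attach the index $L:=j(k)-m$. It satisfies
\begin{equation}\label{eq:L}
\ep n<L\le n\qquad\text{and}\qquad\kappa\la^{L+m}\asymp n^{-1/4}r.
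\end{equation}
Define $S_m^*$, $S_{m+\ell}^*$, $q_m^*$ and $V_m^*$ as above, but with this digit $\om_L$ added to the conditioning. Put
\[
\de_{k,m}:=\EE|S_{m+\ell}^*-S_m^*|+\EE|S_m^*-S_m|+\EE|q_m^*-q_m|.
\]

\begin{lemma}\label{lem:errors}
We have $\sum_{k\in\KK_n}\sum_{m\in\mathcal M}\de_{k,m}\ll n^{3/2}\log n$.
\end{lemma}

\begin{proof}
Let $\G\subset\G'$ be $\si$-algebras, and let $W$ be bounded and $\G'$-measurable. Since $\om_L$ takes only the values $0$ and $1$,
\begin{equation}\label{eq:covariance}
\begin{split}
\EE\big|\EE[W\mid\G,\om_L]-\EE[W\mid\G]\big|&=2\,\EE\big|\mathrm{Cov}(W,\om_L\mid\G)\big|\\
&\le2\|W\|_\infty\big\|\EE[\om_L\mid\G']-\EE[\om_L\mid\G]\big\|_2.
\end{split}
\end{equation}
Set
\[
\alpha_{k,m}:=\|S_{m+\ell}-S_m\|_2,\qquad\beta_{k,m}:=\big\|\EE[\om_L\mid\G_{k+1,m+\ell}]-\EE[\om_L\mid\G_{k,m}]\big\|_2.
\]
Apply \eqref{eq:covariance} with $\G'=\G_{k+1,m+\ell}$, with $\G=\G_{k,m}$ or $\G_{k,m+\ell}$, and with $W=Z$ or $\om_m$. This gives $\de_{k,m}\ll\alpha_{k,m}+\beta_{k,m}$.

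Martingale increments are orthogonal, so $\sum_m\alpha_{k,m}^2\le\ell$ for each $k$. Next fix a value of $L$. The pairs attached to it have the form $(k,j(k)-L)$. The $\si$-algebras $\mathscr H_k:=\G_{k,\max\{1,j(k)-L\}}$ increase with $k$. For these pairs $\G_{k,m}=\mathscr H_k$ and $\G_{k+1,m+\ell}\subset\mathscr H_{k+h}$, with a fixed $h\ll\ell$. Using the martingale $\EE[\om_L\mid\mathscr H_k]$, we see that the sum of $\beta_{k,m}^2$ over these pairs is at most $h$.

There are $O(n)$ values of $k$ and of $L$. Hence $\sum_{k,m}\de_{k,m}^2\ll n\ell$, and the lemma follows from the Cauchy--Schwarz inequality.
\end{proof}

\subsection{The commutator argument}
The next lemma says that the density is flat wherever the $m$th digit is undetermined.

\begin{lemma}\label{lem:commutator}
For $(k,m)\in\KK_n\times\mathcal M$ we have $\EE[V_mS_m^2]\ll n^{-1/4}+n^{1/4}\de_{k,m}$.
\end{lemma}

\begin{proof}
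Write $\de=\de_{k,m}$. Let $a$ run over the sets obtained by prescribing $\om_1,\ldots,\om_{m-1}$ and $\om_L$. Let $b,c$ run over the subsets of $a$ obtained by prescribing also $\om_m,\ldots,\om_{m+\ell-1}$. Sets of probability zero are omitted. For functions $H=H_{bc}$ put
\[
Q_{bc}:=\frac{p_bp_c}{p_a},\qquad\langle H\rangle:=\sum_a\sum_{b,c\subset a}\int Q_{bc}(x)H_{bc}(x)\,dx.
\]
Then $\langle1\rangle=1$, and by \eqref{eq:score},
\begin{equation}\label{eq:before}
\langle|\psi_b-\psi_a|\rangle=\langle|\psi_c-\psi_a|\rangle\le\de,\qquad\text{so}\quad\langle|\psi_b-\psi_c|\rangle\le2\de.
\end{equation}

We now change the $L$th digit, and denote the images of $a,b,c$ by $\bar a,\bar b,\bar c$. For each $b$ choose one $\xi\in b$ in the support of the law of $\om$, and put $\Phi_b=\Phi_{L,\xi}$. By (S1),
\[
p_{\bar b}(z)=\EE\big[\one_b(\om)P_r(z-\Phi_{L,\om}(X))\big].
\]
For $\om\in b$ it follows from (S2), (S3), \eqref{eq:L} and $\la^\ell\le1/n$ that
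\[
\Phi_b(x)-\Phi_{L,\om}(X)=x-X+O\big((|x-X|+r)/n\big).
\]
Hence \eqref{eq:P-derivatives} gives, uniformly on $\R$,
\begin{equation}\label{eq:transport}
p_{\bar b}\circ\Phi_b=(1+O(1/n))\,p_b,\qquad\psi_{\bar b}\circ\Phi_b=\psi_b+O(1/n).
\end{equation}

For $b,c\subset a$ define $h_{bc}(x)$ by $\Phi_b(x)=\Phi_c(x+rh_{bc}(x))$. Let $\chi_{bc}=1$ if $b$ and $c$ prescribe different $m$th digits, and $\chi_{bc}=0$ otherwise. By (S2), (S3) and \eqref{eq:L},
\begin{equation}\label{eq:slide}
\chi_{bc}\,n^{-1/4}\ll|h_{bc}(x)|\ll n^{-1/4}.
\end{equation}
So \eqref{eq:transport} and \eqref{eq:Harnack} yield $p_{\bar c}\circ\Phi_b\asymp p_c$ for every $c\subset a$. Summing over $c$ we get $p_{\bar a}\circ\Phi_b\asymp p_a$, and therefore $Q_{\bar b\bar c}\circ\Phi_b\asymp Q_{bc}$.

The change of digit permutes the triples $(a,b,c)$. In the last inequality of \eqref{eq:before}, substitute $\Phi_b(x)$ for the variable in the term indexed by $(\bar a,\bar b,\bar c)$. By (S2) and \eqref{eq:transport} we obtain
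\[
\big\langle|\psi_b(x)-\psi_c(x+rh_{bc}(x))|\big\rangle\ll\de+1/n.
\]
Comparing this with \eqref{eq:before} itself gives
\[
\big\langle|\psi_c(x+rh_{bc}(x))-\psi_c(x)|\big\rangle\ll\de+1/n.
\]
The difference on the left equals $r\psi_c'(x)h_{bc}(x)+O(n^{-1/2})$. So by \eqref{eq:slide},
\begin{equation}\label{eq:derivative}
\langle\chi_{bc}\,r|\psi_c'|\rangle\ll n^{-1/4}+n^{1/4}\de.
\end{equation}

Finally, $rQ_{bc}'=(\psi_b+\psi_c-\psi_a)Q_{bc}$, and $Q_{bc}\le p_b$ vanishes at infinity. Integrating by parts and using \eqref{eq:before}, we find
\[
-\langle\chi_{bc}\,r\psi_c'\rangle=\langle\chi_{bc}(\psi_b+\psi_c-\psi_a)\psi_c\rangle=\langle\chi_{bc}\psi_a^2\rangle+O(\de).
\]
Here $\langle\chi_{bc}\psi_a^2\rangle=2\,\EE[V_m^*(S_m^*)^2]=2\,\EE[V_mS_m^2]+O(\de)$. Together with \eqref{eq:derivative} this proves the lemma.
\end{proof}

\begin{lemma}\label{lem:gradient}
For $k\in\KK_n$ let $H_k$ be the set of $x$ such that $p_{[\mathbf w]}(x)\le e^{-10\ep n}p_k(x)$ for all words $\mathbf w$ of length $n$. Then
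\[
\sum_{k\in\KK_n}\int_{H_k}2^{-k}|p_k'(x)|\,dx\ll n^{12/13}.
\]
\end{lemma}

\begin{proof}
Fix $k$. Let $\varrho_m=q_m$ if $\om_m=1$, and $\varrho_m=1-q_m$ otherwise. The product $\varrho_1\cdots\varrho_n$ is the conditional probability, given $Y_k$, of the word that occurs. So it is at most $e^{-10\ep n}$ when $Y_k\in H_k$. By successive conditioning, the variable
\[
\prod_{m=1}^n\frac{\varrho_m^{-1/2}}{\sqrt{q_m}+\sqrt{1-q_m}}
\]
has mean $1$. Thus it is at most $e^{\ep n}$ outside an event of probability at most $e^{-\ep n}$. Note that $\sqrt{q_m}+\sqrt{1-q_m}=(1+2\sqrt{V_m})^{1/2}\le\exp\sqrt{V_m}$. Hence, outside that event, $Y_k\in H_k$ implies $\sum_{m\le n}\sqrt{V_m}\ge4\ep n$. At most $5\ep n+2$ of these indices lie outside $\mathcal M$, and $\sqrt{V_m}\le1/2$. So $\sum_{m\in\mathcal M}\sqrt{V_m}\ge\ep n$, and therefore
\begin{equation}\label{eq:surplus}
\sum_{m\in\mathcal M}V_m\ge\ep^2n.
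\end{equation}

Stop the martingale $(S_m)$ at the first $m\in\mathcal M$ with $|S_m|\le n^{-1/13}$, or at $\max\mathcal M$ if there is none. If there is none and \eqref{eq:surplus} holds, then $\sum_{m\in\mathcal M}V_mS_m^2\ge\ep^2n^{11/13}$. By optional stopping and Markov's inequality,
\[
\int_{H_k}2^{-k}|p_k'|=\EE\big[\one_{H_k}(Y_k)|S_1|\big]\le n^{-1/13}+e^{-\ep n}+\ep^{-2}n^{-11/13}\sum_{m\in\mathcal M}\EE[V_mS_m^2].
\]
Lemmas \ref{lem:errors} and \ref{lem:commutator} give $\sum_{k,m}\EE[V_mS_m^2]\ll n^{7/4}\log n$. Since $7/4-11/13<12/13$, summing over $k$ completes the proof.
\end{proof}

\subsection{From flatness to dimension}

\begin{proof}[Proof of Proposition \ref{prop:flat}]
Let $k\in\KK_n$ and $r=2^{-k}$. Summing \eqref{eq:Frostman-word} over dyadic annuli gives $p_{[\mathbf w]}\le B_k$ for all words $\mathbf w$ of length $n$, where $B_k\asymp2^{-(1-\ep)n}r^{t-1}$. By the definition of $\KK_n$ we have $r^{s(\la_0)}\ge2^{-(1+\ep/2)n}$ and $r\le e^{-2n/3}$. Hence
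\begin{equation}\label{eq:threshold}
r^\theta\ge e^{14\ep n}\,2^{-(1+\ep/2)n}r^{t-1}\ge e^{12\ep n}B_k.
\end{equation}

Let $\widetilde H_k:=\{x:p_k(x)\ge e^{11\ep n}B_k\}$. Write $p_k=\sum_ip_k^i$ according to the partition into shears. Take $x\in\widetilde H_k$. If $p_k^i(x)\ge e^{-\ep n}p_k(x)$, then $x$ belongs to the set $H_k$ of the $i$th shear. Otherwise $r|(p_k^i)'(x)|\le e^{-\ep n}p_k(x)$. So by Lemma \ref{lem:gradient},
\begin{equation}\label{eq:total-gradient}
\sum_{k\in\KK_n}\int_{\widetilde H_k}2^{-k}|p_k'|\ll n^{12/13}+n^4e^{-\ep n}\ll n^{12/13}.
\end{equation}

Put $T=n^{1/39}$ and $O_k=\int_{-T}^Tr\,|(\log p_k)'(X+hr)|\,dh$. Since $p_{k-1}=p_k*P_r$,
\[
p_{k-1}(X)\ge\int_{-T}^Tp_k(X+hr)P_1(h)\,dh\ge(1-1/T)\,e^{-O_k}p_k(X).
\]
If $p_k(X)\ge r^\theta$, then by \eqref{eq:threshold} and \eqref{eq:Harnack} we have $X+hr\in\widetilde H_k$ for all $|h|\le T$. For these $h$ we also have $P_1(h)\gg T^{-2}$. Therefore
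\[
\EE D_k\ll\frac1T+T^2\int_{\widetilde H_k}r|p_k'|.
\]
Now sum over $k$ and apply \eqref{eq:total-gradient}.
\end{proof}

\begin{corollary}\label{cor:dimension}
If $(X,\om)$ satisfies the hypotheses of Proposition \ref{prop:flat} for all large $n$, then the support of the law of $X$ has Hausdorff dimension at least $\min\{1,t+s(\la_0)-21\ep\}$.
\end{corollary}

\begin{proof}
For large $K$, the integers in $[K,2K]$ are covered by $O(1)$ sets $\KK_n$ with $n\asymp K$. So $\sum_k\EE D_k/k<\infty$, and by Kronecker's lemma $\sum_{k\le K}D_k=o(K)$ almost surely.

Let $\gamma=\max\{0,-\theta\}$. Given $K$, let $k_0$ be the largest index in $[0,K]$ with $p_{k_0}(X)\le2^{\gamma k_0}$. It exists because $p_0\le1$. For $k_0<k\le K$ the indicator in $D_k$ equals $1$, so
\[
\log p_K(X)\le\gamma K\log2+\sum_{k\le K}D_k=(\gamma\log2+o(1))K.
\]
By \eqref{eq:Harnack} the law of $X$ has lower local dimension at least $1-\gamma$ almost everywhere. The result follows from \cite[Proposition 4.9]{Falconer}.
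\end{proof}

\section{Hausdorff dimension of $\La(E)$}\label{sec:dim}

In this section we show that the parameter at which a given coding represents a given point fits the setting of Section \ref{sec:flat}. Then we prove Theorem \ref{main:hitting}(i) and Theorem \ref{main:sum}.

Write $e_i(\la)=(1-\la)\la^{i-1}$ and $F_\om(\la)=\sum_i\om_ie_i(\la)$. For $\la\in(0,1/2)$ and $i,m\ge2$ we have
\begin{equation}\label{eq:e}
e_i'(\la)=(i-1-i\la)\la^{i-2}>0,\qquad\sum_{i\ge m}e_i'(\la)=(m-1)\la^{m-2}.
\end{equation}
So $F_\om$ is strictly increasing when $\om_1=0$ and $\om\ne0^\infty$, as observed in \cite[Lemma 2.1]{JKLW}.

Let $y_0=F_{\om^0}(\la_0)\in(0,1/2)$, and let $I_0$ satisfy \eqref{eq:I0}. Then $\om^0_1=0$ and $\om^0\neq0^\infty$. By continuity there are a compact interval $U\subset(0,1/2)$ centered at $y_0$ and a prefix $\mathbf u$ of $\om^0$ containing a digit $1$, such that $U\subset F_\om(I_0)$ for all $\om\in[\mathbf u]$. We call $(I_0,U,\mathbf u)$ a \emph{box} at $(\la_0,y_0)$. From now on implied constants may depend on the box.

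For $\om\in[\mathbf u]$ we have $F_\om'\asymp1$ and $|F_\om''|\ll1$ on a fixed neighborhood of $I_0$. Define
\[
X(y,\om):=F_\om^{-1}(y)\in I_0\qquad(y\in U,\ \om\in[\mathbf u]).
\]
Then $y\in K_{X(y,\om)}$. If $\om$ and $\om'$ agree in the first $i$ digits, then
\begin{equation}\label{eq:X-Lipschitz}
|X(y,\om)-X(y',\om')|\ll|y-y'|+(\max I_0)^i.
\end{equation}

\begin{lemma}\label{lem:admissible}
Let $y\in U$ and $\om\in[\mathbf u]$ be independent random variables. Suppose that $\om^L$ has the same law as $\om$ for all $\ep n<L\le n$. If $A$ and $n$ are large in terms of $\ep$ and the box, then $(X(y,\om),\om)$ is admissible of order $n$.
\end{lemma}

\begin{proof}
Condition on $\lfloor ny\rfloor$ and on the first $\lceil\log_2n\rceil$ digits of $\om$. This gives at most $n^3$ events. On each of them the law of $(y,\om)$ is still invariant under the changes of digit. By \eqref{eq:X-Lipschitz}, $X$ then takes its values in a compact interval $J\subset I_0$ of length $O(1/n)$. Fix $\la\in J$ and take $\kappa=n$. Note that $x^i\asymp\la^i$ whenever $|x-\la|\ll1/n$ and $i\le n$.

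For $\xi\in[\mathbf u]$ and $x\in J$ put $\Phi_{L,\xi}(x)=F_{\xi^L}^{-1}(F_\xi(x))$. Since $F_{\xi^L}=F_\xi\pm e_L$, this is well defined for large $n$, and
\[
|\Phi_{L,\xi}(x)-x|\asymp\la^L,\qquad\Phi_{L,\xi}'(x)=\frac{F_\xi'(x)}{F_{\xi^L}'(\Phi_{L,\xi}(x))}=1+O(n\la^L).
\]
Extend $\Phi_{L,\xi}(x)-x$ continuously to $\R$ by a constant on each side of $J$. Then (S2) holds. Also (S1) holds, because $\Phi_{L,\om}(X(y,\om))=X(y,\om^L)$.

It suffices to check (S3) for $x\in J$. Let $\xi,\xi'$ be as in (S3), and put $z=\Phi_{L,\xi}(x)$, $z'=\Phi_{L,\xi'}(x)$. As $\xi_L=\xi_L'$, the function $\Delta=F_{\xi'}-F_\xi$ also equals $F_{(\xi')^L}-F_{\xi^L}$. Hence
\[
F_{(\xi')^L}(z')-F_{(\xi')^L}(z)=\Delta(x)-\Delta(z).
\]
So $|z'-z|\asymp\la^L|\Delta'(\zeta)|$ for some $\zeta$ between $x$ and $z$. By \eqref{eq:e} we have $|\Delta'(\zeta)|\le(m-1)\zeta^{m-2}\ll n\la^m$. If $\xi_m\ne\xi_m'$, then also
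\[
|\Delta'(\zeta)|\ge e_m'(\zeta)-\sum_{i>m}e_i'(\zeta)=\big(m(1-2\zeta)-1\big)\zeta^{m-2}\gg n\la^m.
\]
This proves (S3).
\end{proof}

Let $\nu$ be a probability measure on $U$ such that
\begin{equation}\label{eq:Frostman}
\nu([y-r,y+r])\le C_0r^t\qquad\text{for all }y\in\R,\ r>0.
\end{equation}
Take $y$ with law $\nu$ and, independently, $\om$ uniformly distributed on $[\mathbf u]$. We call the law $\si$ of $X(y,\om)$ the \emph{parameter measure} of $\nu$. Its support is contained in $\La(\supp\nu)\cap I_0$. Since the functions $F_\om$ are uniformly Lipschitz,
\begin{equation}\label{eq:Frostman-X}
\nu\set{y:|X(y,\om)-x|\le r}\ll C_0r^t\qquad\text{for every }\om\in[\mathbf u].
\end{equation}
In particular, \eqref{eq:Frostman-word} holds for a suitable $A$.

The upper bounds in our theorems come from a covering argument.

\begin{lemma}\label{lem:upper}
Let $E\subset(0,1)$. Then $\dim_H(\La(E)\cap(0,b))\le\dim_HE+s(b)$ for every $b\in(0,1/2]$. Furthermore, for almost every $\la$ the set $E\cap K_\la$ is empty if $\dim_HE+s(\la)<1$, and has dimension at most $\dim_HE+s(\la)-1$ otherwise.
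\end{lemma}

\begin{proof}
Since $K_\la=1-K_\la$ and $1/2\notin K_\la$, we may assume $E\subset(0,1/2)$. The pairs $(y,\om)$ with $y=F_\om(\la)\in(0,1/2)$ for some $\la\in(0,b)$ are covered by countably many sets $U\times[\mathbf u]$ coming from boxes with $I_0\subset(0,b)$. So it is enough to consider one such box.

Cover $E\cap U$ by compact intervals $U_i\subset U$. By \eqref{eq:X-Lipschitz}, the set $W_i=X(U_i\times[\mathbf u])$ is covered by $O(|U_i|^{-s(b)})$ intervals of length $O(|U_i|)$. This proves the first assertion. It also gives, for $\alpha\ge0$,
\[
\int\sum_i|U_i|^\alpha\one_{W_i}(\la)\,d\la\ll\sum_i|U_i|^{\alpha+1-s(b)}.
\]
If $\alpha>\dim_HE+s(b)-1$, the right side can be made arbitrarily small. By Fatou's lemma, $\mathcal H^\alpha(E\cap K_\la)=0$ for almost every $\la<b$. For $\alpha=0$ this means that the set is empty. Let $b$ and $\alpha$ run through rational values to finish the proof.
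\end{proof}

\begin{proof}[Proof of Theorem \ref{main:hitting}(i)]
The upper bound is Lemma \ref{lem:upper} applied to $E_I$. For the lower bound we may assume by symmetry that $E\subset(0,1/2)$. Fix $\ep$. For every $y_0\in E_I$ there is a box at some $(\la_0,y_0)$ with $I_0\subset I$, and countably many of the intervals $U$ cover $E_I$.

If $0<t<d$, then $\dim_H(E\cap U)>t$ for one of these boxes. By Frostman's lemma \cite[Theorem 8.8]{Mattila}, a compact subset of $E\cap U$ carries a probability measure satisfying \eqref{eq:Frostman}. If $d=0$, take $t=0$ and a point mass. By Lemma \ref{lem:admissible} and Corollary \ref{cor:dimension},
\[
\dim_H(\La(E)\cap I)\ge\dim_H\supp\si\ge\min\{1,t+s(a)-21\ep\}.
\]
Let $t\to d$ and $\ep\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main:sum}]
The upper bound follows from the product inequality \cite[Product formula 7.3]{Falconer}. For the lower bound take $\la_0=\la$ and write $\pi(\om)=F_\om(\la)$. Let $\nu$ be a probability measure with compact support in $E$ which satisfies \eqref{eq:Frostman}. Put $X=y+f(\pi(\om))$, where $y$ has law $\nu$ and $\om$ is an independent sequence of fair digits. The translations
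\[
\Phi_{L,\xi}(x)=x+f(\pi(\xi^L))-f(\pi(\xi))
\]
satisfy (S1) and (S2). If $\xi_L=\xi_L'$, then for some $\zeta\in[0,1]$,
\[
|\Phi_{L,\xi}-\Phi_{L,\xi'}|=|f''(\zeta)|\,e_L(\la)\,|\pi(\xi)-\pi(\xi')|.
\]
If $\xi,\xi'$ first differ in the $m$th digit, the last factor lies between $(1-2\la)\la^{m-1}$ and $\la^{m-1}$. So (S3) holds with $\kappa=1$. Condition \eqref{eq:Frostman-word} follows from \eqref{eq:Frostman}. Apply Corollary \ref{cor:dimension}, and let $\ep\to0$ and $t\to\dim_HE$.
\end{proof}

\section{Lebesgue measure of $\La(E)$}\label{sec:measure}

In this section we prove Theorem \ref{main:hitting}(ii), together with a full measure version for invariant sets. Both come from an $L^1$ estimate for parameter measures.

Let $\mu_\la$ be the law of $F_\om(\la)$ for independent fair digits, and let
\[
G_N:=\set{\la\in I_0:\ |\widehat{\mu_\la}(z)|\le N|z|^{-1/N}\text{ for all real }z\ne0},\qquad N\in\N.
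\]
These sets are compact. The Erd\H{o}s--Kahane theorem states that $\widehat{\mu_\la}$ has power decay for all $\la\in(0,1)$ outside a set of Hausdorff dimension zero (see \cite[Proposition 2.3]{Shmerkin}). Thus
\begin{equation}\label{eq:EK}
\dim_H\Big(I_0\setminus\bigcup_NG_N\Big)=0.
\end{equation}
We write $G(r)$ for the closed $r$-neighborhood of a set $G$.

\begin{proposition}\label{prop:L1}
Fix a box and $G=G_N$. Let $\nu$ satisfy \eqref{eq:Frostman} with $\theta=t+s(\la_0)-1-21\ep>0$, and let $\si$ be its parameter measure. Then there are $C,r_0>0$, which depend on $\nu$ only through $C_0$ and $t$, such that
\begin{equation}\label{eq:L1}
\int_{G(r')}|\si_r-\si_{r'}|\,dx\le C\,(\log(1/r))^{-1/39}\qquad\text{for all }0<r'<r<r_0.
\end{equation}
\end{proposition}

\begin{proof}
By telescoping along the scales $r^{(1+\ep/8)^i}$ we may assume that $r'\ge r^{1+\ep/8}$. Let $n$ be the largest integer with $r\le\la_0^{(1+\ep/4)n}$. Put
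\[
R=2^{-\min\KK_n}\asymp\la_0^{(1-\ep/2)n},\qquad\rho=2^{-\max\KK_n}\asymp\la_0^{(1+\ep/2)n}.
\]
Then $n\asymp\log(1/r)$, and $\rho\le r'$ if $r_0$ is small. The measure $\si$ is an average of the conditional laws of $X$ given the first $\lfloor\ep n\rfloor$ digits. So we may suppose that $\om$ is uniformly distributed on a cylinder $[\mathbf v]\subset[\mathbf u]$ of this length.

\medskip
\noindent{\bf Step 1. Removing the tail.}
Let $\om^\circ=\om_1\ldots\om_n0^\infty$, and let $\tau$ be the law of $X^\circ=X(y,\om^\circ)$. By Lemma \ref{lem:admissible} and \eqref{eq:Frostman-X}, Proposition \ref{prop:flat} applies to $(X^\circ,\om^\circ)$. Dividing $[0,1]$ into intervals of length $2^{-k}$, we see from \eqref{eq:Harnack} that the indicator in $D_k$ vanishes with probability at most $2\pi2^{-\theta k}$. Moreover $p_k\le2p_{k-1}$ everywhere. Summing over $k\in\KK_n$ we obtain
\[
\int\log^+(\tau_\rho/\tau_R)\,d\tau\ll n^{38/39}.
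\]
Let $\eta=\ep/(10N)$ and $W=\{x:\tau_\rho(x)\le e^{\eta n}\tau_R(x)\}$. Then $\tau(\R\setminus W)\ll n^{-1/39}$. So the event $X^\circ\notin W$ contributes $O(n^{-1/39})$ to \eqref{eq:L1}. We will show that the remaining contribution is exponentially small in $n$.

Partition $\R$ into intervals $J$ of length $R$. Let $\tau^J$ be the restriction of $\tau$ to $J\cap W$, and let $m_J=\int_J\tau_R\,dx$, so that $\sum_Jm_J=1$. By \eqref{eq:Harnack} we have $\sup_J\tau_R\ll m_J/R$ and $\tau(J)\ll m_J$. Hence
\begin{equation}\label{eq:L2}
\|\tau^J_\rho\|_2^2\le\|\tau^J_{\rho/2}\|_2^2=\int\tau^J_\rho\,d\tau^J\ll e^{\eta n}m_J^2/R.
\end{equation}

\medskip
\noindent{\bf Step 2. The tail acts as a convolution.}
The sequence $\tilde\om=\om_{n+1}\om_{n+2}\ldots$ is independent of $X^\circ$, and $F_\om(\la)=F_{\om^\circ}(\la)+\la^nF_{\tilde\om}(\la)$. By the mean value theorem,
\begin{equation}\label{eq:tail}
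X=X^\circ-(X^\circ)^nF_{\tilde\om}(X^\circ)/F_\om'(\zeta)
\end{equation}
for some $\zeta$ between $X$ and $X^\circ$. Write $\la_+=\max I_0$. Then $|X-X^\circ|\ll\la_+^n$, so $|X-X^\circ|\le R/4$ by \eqref{eq:I0}. Therefore the intervals $J$ at distance more than $R$ from $G$ contribute $O(r/R)$ in total to \eqref{eq:L1}.

For each remaining $J$ choose $\la_J\in G$ within distance $R$ of $J$, and put $c_J=\la_J^n/F_{\mathbf v0^\infty}'(\la_J)$. Suppose $X^\circ\in J$. Replacing $X^\circ$ by $\la_J$ changes the numerator in \eqref{eq:tail} by $O(n\la_+^nR)$. By \eqref{eq:e}, the denominator differs from $F_{\mathbf v0^\infty}'(\la_J)$ by $O(R+n\la_+^{\ep n})$. So
\[
X=X^\circ-c_JF_{\tilde\om}(\la_J)+O\big(n\la_+^{(1+\ep)n}\big).
\]
By \eqref{eq:I0} the error is exponentially smaller than $\rho$. A translation by $h$ changes $P_r$ and $P_{r'}$ by at most $|h|/\rho$ in $L^1$, so the error may be discarded. It remains to bound $\sum_J\|g_J\|_1$, where
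\[
g_J:=\tau^J*\mu^J*(P_r-P_{r'})
\]
and $\mu^J$ is the image of $\mu_{\la_J}$ under $x\mapsto-c_Jx$.

\medskip
\noindent{\bf Step 3. Fourier decay.}
Since $\widehat{P_r}(z)=e^{-2\pi r|z|}$ and $\rho\le r'<r$, we have
\[
|\widehat{P_r}(z)-\widehat{P_{r'}}(z)|\le\widehat{P_\rho}(z)\min\{1,2\pi r|z|\}\le\widehat{P_\rho}(z)\,(2\pi r|z|)^{1/N}.
\]
Also $|\widehat{\mu^J}(z)|\le N|c_Jz|^{-1/N}$, and $r/c_J\ll2^{-\ep n/5}$ by \eqref{eq:I0}. So Plancherel's theorem and \eqref{eq:L2} give
\[
\|g_J\|_2\ll(r/c_J)^{1/N}\|\tau^J_\rho\|_2\ll e^{-\eta n/2}m_JR^{-1/2}.
\]
The measure $\tau^J*\mu^J$ is supported in $J(R)$. We use the Cauchy--Schwarz inequality on $J(2R)$ and the tail of the Poisson kernel outside it. This yields $\|g_J\|_1\ll(e^{-\eta n/2}+r/R)\,m_J$. Summing over $J$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main:hitting}(ii)]
Choose $0<t<d$ and $\ep$ with $t+s(a)-1>21\ep$. As in the proof of (i), we find a box and a measure $\nu$ satisfying \eqref{eq:Frostman} whose parameter measure $\si$ is supported in $\La(E)\cap I$. It suffices to show that $\si$ is absolutely continuous.

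Let $B\subset G_N$ be a compact Lebesgue null set. Since $\int_{-r'}^{r'}P_{r'}=1/2$, Proposition \ref{prop:L1} gives
\[
\si(B)\le2\int_{B(r')}\si_{r'}\,dx\le2\int_{B(r')}\si_r\,dx+2C(\log(1/r))^{-1/39}.
\]
Letting $r'\to0$ and then $r\to0$ we get $\si(B)=0$. So $\si$ is absolutely continuous on each $G_N$. By \eqref{eq:Frostman-X} and $t>0$, it gives no mass to the set in \eqref{eq:EK}.
\end{proof}

\begin{proposition}\label{prop:full}
Let $E$ be as in Theorem \ref{main:invariant}. Then $E\cap K_\la\ne\emptyset$ for almost every $\la$ with $\dim_HE+s(\la)>1$.
\end{proposition}

\begin{proof}
Take $\la_0$ with $\dim_HE+s(\la_0)>1$. It suffices to prove the assertion near $\la_0$. Choose $t<\dim_HE$ and $\ep$ with $\theta>0$, and a box at some $(\la_0,y_0)$. By Frostman's lemma and the invariance of $E$, there is a probability measure $\nu^0$ satisfying \eqref{eq:Frostman} with compact support in $E\cap[-|U|/8,|U|/8]$.

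Let $U'$ be the middle half of $U$. Take finitely supported probability measures $\gamma^i$ on $\Gamma\cap U'$ which converge weakly to normalized Lebesgue measure on $U'$. The measures $\nu^i=\nu^0*\gamma^i$ are supported in $E\cap U$ and satisfy \eqref{eq:Frostman} with the same $C_0$. They converge weakly to a measure with a density $\varphi$ that is positive near $y_0$. Hence their parameter measures $\si^i$ converge weakly to the measure on $I_0$ with density
\[
g(\la)=\EE\big[\varphi(F_\om(\la))F_\om'(\la)\big].
\]
This density is positive near $\la_0$.

Let $B=G_N\setminus\bigcup_i\supp\si^i$. On $B$ we have $\si^i_{r'}\to0$ pointwise as $r'\to0$. By Proposition \ref{prop:L1} and Fatou's lemma,
\[
\int_B\si^i_r\,dx\le C(\log(1/r))^{-1/39}
\]
with $C$ independent of $i$. Letting $i\to\infty$ and then $r\to0$ gives $\int_Bg=0$. In view of \eqref{eq:EK}, almost every $\la$ near $\la_0$ lies in some $\supp\si^i$. For such $\la$ the set $K_\la$ meets $E$.
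\end{proof}

\section{Hausdorff dimension of the intersection $E\cap K_\la$}\label{sec:intersection}

So far we know when $E\cap K_\la$ is nonempty. Since this holds for general sets $E$, we can find the dimension by the classical codimension argument, which tests the intersection against translates of a third set.

We use Marstrand's slicing theorem in the following form (see \cite[Theorems 8.13 and 10.10]{Mattila}). If $\beta>0$ and a compact set in $\R^2$ has dimension larger than $1+\beta$, then in almost every direction the lines meeting it in dimension at least $\beta$ form a set of positive outer measure.

\begin{proof}[Proof of Theorem \ref{main:hitting}(iii)]
Choose $t<d$ with $t-\alpha>1-s(a)$, and a compact set $E_0\subset E_I$ with $\dim_HE_0>t$. Take a central Cantor set of dimension $1-\alpha$. Its product with $E_0$ has dimension larger than $1+t-\alpha$. By the slicing theorem it has a dilate $F$ such that
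\begin{equation}\label{eq:slices}
\dim_H\big(E_0\cap(F+z)\big)\ge t-\alpha>1-s(a)
\end{equation}
for all $z$ in a set of positive outer measure. Consider the Borel set
\[
\mathcal S:=\set{(\la,z)\in I\times\R:\ K_\la\cap E_0\cap(F+z)\ne\emptyset}.
\]
By part (ii), its section at every $z$ satisfying \eqref{eq:slices} has positive measure. By Fubini's theorem, its section at $\la$ has positive measure for a set of $\la$ of positive measure. That section is contained in $(E\cap K_\la)-F$. Since $F$ has box dimension $1-\alpha$, the product inequality gives
\[
1=\dim_H\big((E\cap K_\la)-F\big)\le\dim_H(E\cap K_\la)+1-\alpha
\]
for these $\la$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main:invariant}]
By Lemma \ref{lem:upper} only the lower bound remains. We may assume that $\Gamma$ is countable. Let $a\in(0,1/2)$ and $0<\alpha<\dim_HE+s(a)-1$. Choose a compact set $E_0\subset E$ and a set $F$ as in the previous proof, so that \eqref{eq:slices} holds on a set of positive outer measure. This time consider the Borel set
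\[
\mathcal S:=\set{(\la,z)\in(a,1/2)\times\R:\ K_\la\cap\big((E_0\cap(F+z))+\Gamma\big)\ne\emptyset}.
\]
By Proposition \ref{prop:full}, its section at every $z$ satisfying \eqref{eq:slices} has full measure in $(a,1/2)$. So for almost every $\la\in(a,1/2)$ the section at $\la$ has positive measure. It is contained in $(E\cap K_\la)-F+\Gamma$, and hence $\dim_H(E\cap K_\la)\ge\alpha$. Letting $a$ and $\alpha$ run through rational values completes the proof.
\end{proof}

\section{Final remarks}

We close with three further applications.

\begin{example}
Theorem \ref{main:invariant} applies to other kinds of approximation. The real numbers $x$ whose exponent $w_d^*(x)$ of approximation by algebraic numbers of degree at most $d$ is at least $w\ge d$ form a set invariant under $\Q$. It has dimension $(d+1)/(w+1)$ by the Baker--Schmidt theorem (cf.~\cite[Chapter 5]{Bugeaud}). So for almost every $\la$ it meets $K_\la$ in dimension
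\[
s(\la)+\frac{d+1}{w+1}-1
\]
whenever this number is positive.
\end{example}

\begin{example}
Theorem \ref{main:hitting} measures the exceptions in Theorem \ref{main:Mahler}. Let $E=M(v)\cap(0,1)$. Since $\la\in K_\la$, we have $E_I\supset M(v)\cap I$, and so $\dim_HE_I=2/v$ for every $I$. Hence the set of parameters for which the Cantor set contains a point of $M(v)$ has local dimension $\min\{1,s(\la)+2/v\}$ at every $\la\in(0,1/2)$.
\end{example}

\begin{example}
Take $f(x)=\log(1-\la+\la x)$ in Theorem \ref{main:sum}, and replace $E$ by $\log E$. It follows that
\[
\dim_H(E\cdot K_\la)=\min\{1,\dim_HE+s(\la)\}
\]
for every nonempty Borel set $E\subset(0,\infty)$ and every $\la\in(0,1/2)$. This includes the middle-third Cantor set.
\end{example}

Theorem \ref{main:Mahler} concerns almost every parameter, and its proof uses the motion of $\la$ in an essential way. It does not decide the conjecture of Bugeaud and Durand for $\la=1/3$.

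\end{document}
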